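\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fko}{\mathfrak{o}}
\newcommand{\fku}{\mathfrak{up}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bGL}{\mathbf{GL}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bOpos}{\mathbf{O}^{\mathrm{pos}}}
\newcommand{\bLone}{\mathbf{Lo}^1}
\newcommand{\bLp}{\mathbf{Lo}^+}
\newcommand{\bU}{\mathbf{Up}}
\newcommand{\bUp}{\mathbf{Up}^+}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\svd}{\operatorname{svd}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

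\title{Linearizing Toda and SVD flows \\ with normalized eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leite, Saldanha, Mart\'inez Torres and Tomei showed that the real matrices with a
given real simple spectrum, symmetric or not, are covered by dense Euclidean charts
in which all Toda flows are linear and diagonal. We give a simpler proof. After the
eigenvectors are suitably scaled, the coordinates are the lower triangular factors
in the $LQ$ and $LU$ factorizations of the eigenvector matrix. One $QR$
factorization inverts the chart, and one differentiation identifies the flow. The
argument also handles the SVD flows. With one more factorization, it extends the
theorem to diagonalizable matrices with multiple real eigenvalues.
\end{abstract}

{\noindent\bf MSC-class:} 37J35; 15A23; 65F15.

\section{Introduction}

Since the work of Flaschka \cite{Flaschka}, the Toda lattice has been studied as an
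isospectral deformation of matrices. Split the space $\cM$ of real $n\times n$
matrices as $\fko\oplus\fku$, skew symmetric plus upper triangular, and let
$\Pi_\fko$ be the projection on the first summand. Each real polynomial $p$ defines
a {\it Toda flow},
\begin{equation}\label{Toda}
\dot M=[M,\Pi_\fko\,p(M)]\,.
\end{equation}

Moser \cite{Moser} solved the equation on Jacobi matrices, and Symes \cite{Symes}
expressed its solutions through the $QR$ factorization. Integrability on generic
symmetric and non-symmetric matrices came in \cite{DLNT,DLT}. Linearizing charts
that contain the limit points of the flow were found first for tridiagonal matrices
\cite{LST}, then for manifolds of full flags \cite{MT1}, and then, by Leite,
Saldanha, Mart\'inez Torres and Tomei \cite{LSMT}, for all matrices with real simple
spectrum. This text gives a simpler proof of that last result.

\medskip
Here is the construction in brief. Let $M=X^{-1}\Lambda X$, where $\Lambda$ is
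diagonal with simple spectrum. The rows of $X$ are left eigenvectors, so we are free
to rescale them. If the leading minors of $X$ are nonzero, exactly one rescaling gives
\[ X=KQ=LU\,, \]
with $K,L$ unit lower triangular, $Q$ orthogonal and $U$ upper triangular with
positive diagonal. The coordinates of $M$ are $K$ and $L$. They can be prescribed
arbitrarily, because $K^{-1}L=QU^{-1}$ is a $QR$ factorization. Now keep $K$ fixed
and let $\dot L=[p(\Lambda),L]$. The first expression for $X$ shows that
$X^{-1}\dot X$ is skew symmetric. The second shows that it differs from $p(M)$ by an
upper triangular matrix. Hence $X^{-1}\dot X=\Pi_\fko\,p(M)$, and $M$ solves
Equation \eqref{Toda}.

\medskip
To state the result, let $\bG$ be either the orthogonal group $\bO$ or the general
linear group $\bGL$. The {\it isospectral manifold} of a real diagonal matrix $D$ is
\[ \cO=\cO_D^{\bG}=\{W^{-1}DW \mid W\in\bG\}\,. \]

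\begin{theo}[{\cite[Theorem 1]{LSMT}}]\label{main}
Suppose that $D$ has simple spectrum, and let $N=\dim\cO$. There are a cover of
$\cO$ by sets $\cU_D^\pi$, indexed by the permutations $\pi\in S_n$, and maps
$\phi^\pi:\cU_D^\pi\to\RR^N$ with the following properties.
\begin{enumerate}
\item The set $\cU_D^\pi$ is open and dense in $\cO$, and $\phi^\pi$ is a
diffeomorphism onto $\RR^N$. Every diagonal matrix of $\cO$ lies in exactly one
$\cU_D^\pi$.
\item All Toda flows preserve $\cU_D^\pi$. In the coordinates
$\phi^\pi=(y,z)\in\RR^{N_y}\times\RR^{N_z}$, Equation \eqref{Toda} reads
\[ \dot y=0\,,\qquad \dot z=Cz\,, \]
where $C$ is a constant diagonal matrix depending on $p$. For $\bG=\bO$, one has
$N_y=0$.
\end{enumerate}
\end{theo}

We know of two earlier proofs of the full statement. Both take as coordinates two
lower triangular matrices similar to $M$, written $\Lambda+Y$ and $\Lambda+Z$.
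The proof in \cite{LSMT} runs three inductions along the diagonals of a matrix: for
the uniqueness of a Schur form, for the inverse of the chart, and for a splitting of
the tangent space. It then pushes the vector field forward through the Schur and
$LU$ factorizations. The proof of Mart\'inez Torres and Tomei
\cite[Section 2]{MT2} is designed to extend to complex semisimple Lie algebras. It
constructs submanifolds of the unitary and triangular groups, identifies the
triangular matrices with diagonal $\Lambda$ as a single unipotent orbit, obtains two
rulings of the chart domain, and factors Symes' solution along each ruling. None of
these steps is needed here. Our proof consists of Subsections \ref{sub:charts} and
\ref{sub:flows}. It uses only the textbook facts in the Appendix, on which the earlier
proofs also rely.

Several ingredients are not ours. Conjugating the lower triangular factor of an
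eigenvector matrix by diagonal matrices is the idea of Wilkinson's convergence proof
for the $QR$ algorithm \cite{Wilkinson}; see \cite{SV} for the corresponding picture
on flag manifolds. Our differentiation is the one that proves Symes' formula
\cite{Symes}, applied to $X$. For symmetric matrices $K=I$, and the chart $L$ is
known (\cite[Section 3.2]{LSMT}, \cite[Section 2]{MT3}). The $QR$ factorization of
$K^{-1}L$ occurs in \cite[Section 2.1]{MT2} as a step in inverting the chart $(Y,Z)$.
What we add is the observation that $K$ and $L$ are themselves linearizing
coordinates, and that everything can be read from the single matrix $X$ of which
both are factors. The non-symmetric case then costs no more than the symmetric one.

\medskip
The same argument applies to the SVD flows of Chu \cite{Chu} and Li \cite{Li},
\begin{equation}\label{SVD}
\dot M=M\,\big(\Pi_\fko\,p(M^\top M)\big)-\big(\Pi_\fko\,p(MM^\top)\big)\,M\,.
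\end{equation}
For a diagonal matrix $\Sigma$ with distinct positive diagonal entries, let
$\cO_\Sigma^{\svd}=\{W^\top\Sigma\,W' \mid W,W'\in\bO\}$.

\begin{theo}[{\cite[Theorem 2]{LSMT}}]\label{mainSVD}
The manifold $\cO_\Sigma^{\svd}$ is covered by open sets $\cU_{\pi,\rho,E}$, indexed
by $\pi,\rho\in S_n$ and a diagonal sign matrix $E$. Each is invariant under the SVD
flows and has a diffeomorphism onto a Euclidean space that takes Equation \eqref{SVD}
to $\dot v=Cv$, where $C$ is a constant diagonal matrix depending on $p$.
\end{theo}

The case of multiple eigenvalues was raised in \cite{LSMT} and settled for symmetric
matrices in \cite{MT3}. Combining a factorization from \cite{MT3} with our proof gives
the non-symmetric case too, which we have not seen in the literature.

\begin{theo}\label{multiple}
Theorem \ref{main} holds for every real diagonal matrix $D$, with one chart for each
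diagonal matrix in $\cO$.
\end{theo}

Section \ref{sec:notation} fixes notation and works out the case $n=2$. Theorems
\ref{main}, \ref{mainSVD} and \ref{multiple} are proved in Sections \ref{sec:Toda},
\ref{sec:SVD} and \ref{sec:multiple}, respectively. We do not treat Jordan blocks or
non-real eigenvalues.

\section{Notation and a $2\times2$ example}\label{sec:notation}

\subsection{Notation}

We write $\bU$ for the group of invertible upper triangular matrices, $\bUp$ and
$\bLp$ for the upper and lower triangular groups with positive diagonal, and $\bLone$
for the lower triangular group with unit diagonal. The entries below the diagonal
identify $\bLone$ with $\RR^{n(n-1)/2}$. A {\it sign matrix} is a diagonal matrix with
diagonal entries $\pm1$.

Let $\Omega\subset\bGL$ be the set of matrices whose leading principal minors are all
nonzero. It is open and dense, being the complement of the zeros of a nonzero
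polynomial. For $\pi\in S_n$ with permutation matrix $P_\pi$, set
$D^\pi=P_\pi^\top DP_\pi$. These are all the diagonal matrices in $\cO$. Labels such as
(QR) refer to the Appendix.

\subsection{$2\times2$ matrices}

Take $\Lambda=\diag(a,b)$ with $a\neq b$, and
\[ K=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad
   L=\begin{pmatrix}1&0\\z&1\end{pmatrix}. \]
The orthogonal factor $Q$ of $K^{-1}L$ is the rotation by $\theta=\arctan(z-y)$. Thus
\[ M=(KQ)^{-1}\Lambda\,(KQ)=Q^\top\begin{pmatrix}a&0\\(b-a)y&b\end{pmatrix}Q\,,
\qquad m_{21}=(b-a)\,z\cos^2\theta\,. \]
For $p(x)=x$, Equation \eqref{Toda} is solved by $\dot y=0$ and $\dot\theta=m_{21}$,
that is, $\dot z=(b-a)z$. Symmetric matrices form the axis $y=0$. The upper
triangular matrices with diagonal $(a,b)$ form the axis $z=0$. The chart misses only
the upper triangular matrices with diagonal $(b,a)$, which lie in the other chart.

\section{Linearizing the Toda flows}\label{sec:Toda}

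\subsection{Euclidean charts from eigenvectors}\label{sub:charts}

Call a matrix $X$ {\it normalized} if
\begin{equation}\label{normalized}
X=KQ=LU\,,\qquad K,L\in\bLone,\quad Q\in\bO,\quad U\in\bUp\,.
\end{equation}
By (LQ) and (LU), such an $X$ lies in $\Omega$ and determines its four factors. It is
orthogonal exactly when $K=I$.

\begin{prop}[Normalized matrices]\label{normal}
\leavevmode
\begin{enumerate}[(a)]
\item Each pair $(K,L)\in\bLone\times\bLone$ comes from exactly one normalized matrix
$X(K,L)$, which depends smoothly on the pair.
\item For each $W\in\Omega$ there is exactly one invertible diagonal matrix $T$ such
that $TW$ is normalized. It depends smoothly on $W$, and it is a sign matrix if
$W\in\bO$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The equation $KQ=LU$ says that $K^{-1}L=QU^{-1}$. Apply (QR).

(b) Let $W=\tilde K\tilde Q=\tilde L\tilde U$ be the factorizations (LQ) and (LU). For
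$T=\diag(t_i)$ and $E=\diag(\sgn t_i)$, those of $TW$ are
\[ TW=(T\tilde KE)\,(E\tilde Q)=(T\tilde LT^{-1})\,(T\tilde U)\,. \]
So $TW$ is normalized if and only if $|t_i|\,\tilde k_{ii}=1$ and
$t_i\,\tilde u_{ii}>0$ for all $i$, that is,
$t_i=\sgn(\tilde u_{ii})/\tilde k_{ii}$. If $W\in\bO$, then $\tilde K=I$.
\end{proof}

Let $D$ have simple spectrum. For $\pi\in S_n$, write
$\Lambda=D^\pi=\diag(\lambda_1,\dots,\lambda_n)$ and set
\[ f:\bG\to\cO\,,\quad f(W)=W^{-1}\Lambda W\,,\qquad \cU_D^\pi=f(\Omega\cap\bG)\,. \]
Only diagonal matrices commute with $\Lambda$, so $f(W')=f(W)$ if and only if $W'=TW$
with $T$ diagonal. By Proposition \ref{normal}(b), each $M\in\cU_D^\pi$ is therefore
$f(X)$ for exactly one normalized $X\in\bG$. Define $\phi^\pi(M)=(K,L)$, the lower
triangular factors of this $X$.

\begin{prop}[Charts]\label{charts}
The sets $\cU_D^\pi$ are open and dense, and they cover $\cO$. The map $\phi^\pi$ is a
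diffeomorphism onto $\bLone\times\bLone$ if $\bG=\bGL$, and onto $\{I\}\times\bLone$
if $\bG=\bO$.
\end{prop}

\begin{proof}
By Proposition \ref{normal}(b), $\phi^\pi\circ f$ is smooth on the open set
$\Omega\cap\bG$. By (Orbits), $\cU_D^\pi$ is open and $\phi^\pi$ is smooth. By
Proposition \ref{normal}(a), $\phi^\pi$ has the smooth inverse
$(K,L)\mapsto f(X(K,L))$.

The continuous surjection $\bGL\to\bO$, $QU\mapsto Q$, takes the dense set $\Omega$
into $\Omega\cap\bO$. So $\Omega\cap\bG$ is dense in $\bG$ in both cases, and its
image $\cU_D^\pi$ is dense in $\cO$. Finally, given $W\in\bG$, use (Pivoting) to choose
$\pi$ with $P_\pi^\top W\in\Omega$. Then $W^{-1}DW=f(P_\pi^\top W)\in\cU_D^\pi$.
\end{proof}

\subsection{Toda flows in the variables $K$ and $L$}\label{sub:flows}

\begin{prop}[Motion of the eigenvectors]\label{motion}
Fix $K,L\in\bLone$ and a diagonal matrix $H$. The curve
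$X(t)=X(K,e^{tH}Le^{-tH})$ satisfies
\[ X^{-1}\dot X=\Pi_\fko\,(X^{-1}HX)\,. \]
\end{prop}

\begin{proof}
By Equation \eqref{normalized}, $X(t)=K\,Q(t)=e^{tH}L\,V(t)$, where
$V(t)=e^{-tH}U(t)$ is upper triangular. Differentiating both expressions gives
\[ X^{-1}\dot X=Q^{-1}\dot Q=X^{-1}HX+V^{-1}\dot V\,. \]
Now apply $\Pi_\fko$, which fixes $Q^{-1}\dot Q\in\fko$ and annihilates
$V^{-1}\dot V\in\fku$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the charts of Proposition \ref{charts}. Let $y$ and $z$ list the entries of $K$
and $L$ below the diagonal, omitting $y$ if $\bG=\bO$.

Given $M_0\in\cU_D^\pi$, take $(K,L)=\phi^\pi(M_0)$ and $H=p(\Lambda)$ in Proposition
\ref{motion}. The curve $M(t)=X(t)^{-1}\Lambda X(t)$ starts at $M_0$ and lies in
$\cU_D^\pi$ for all $t\in\RR$. Since $X^{-1}HX=p(M)$,
\[ \dot M=[M,X^{-1}\dot X]=[M,\Pi_\fko\,p(M)]\,. \]
By uniqueness of solutions, $M(t)$ is the Toda trajectory through $M_0$, so
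$\cU_D^\pi$ is invariant. The coordinates of $M(t)$ are $(K,e^{tH}Le^{-tH})$, whence
\[ \dot y=0\,,\qquad
\dot z_{ij}=\big(p(\lambda_i)-p(\lambda_j)\big)\,z_{ij}\quad(i>j)\,. \]

It remains to locate the diagonal matrices. Clearly $D^\pi=f(I)\in\cU_D^\pi$. Any
diagonal $M\in\cU_D^\pi$ is an equilibrium for $p(x)=x$, so it has $z=0$, that is,
$L=I$. Then $M=U^{-1}\Lambda U$ has the same diagonal as $\Lambda$, and $M=D^\pi$. As
the matrices $D^\pi$ are distinct, each lies in exactly one chart domain.
\end{proof}

\begin{remark}
Since $XX^\top=KK^\top$, the conserved variables encode the Gram matrix of the left
eigenvectors, which the flow rotates rigidly. The moving variables are the
multipliers of Gaussian elimination on $X$.
\end{remark}

\subsection{Profiles}

The variables of \cite{LSMT} are recovered as $\Lambda+Y=K^{-1}\Lambda K$ and
$\Lambda+Z=L^{-1}\Lambda L$. Theorem \ref{main} does not need them, but $Z$ is better
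suited than $L$ to band and Hessenberg matrices, so we record the change of variables.
For $i>j$, the equation $\Lambda L=L(\Lambda+Z)$ reads
\[ (\lambda_i-\lambda_j)\,L_{ij}=Z_{ij}+\sum_{j<k<i}L_{ik}Z_{kj}\,. \]
By induction on $i-j$, the map $L\mapsto Z$ is a diffeomorphism onto the strictly lower
triangular matrices. It commutes with conjugation by invertible diagonal matrices, so
$\dot Z=[p(\Lambda),Z]$.

Let $\mathcal V\supset\fku$ be a subspace of $\cM$ that is stable under conjugation by
$\bU$, such as the space of matrices with a given profile in \cite{LSMT}. Since
$\Lambda+Z=UMU^{-1}$, we have $M\in\mathcal V$ if and only if $Z\in\mathcal V$. Thus
$\cU_D^\pi\cap\mathcal V$ is a linear subspace in the variables $(y,Z)$.

\section{Linearizing the SVD flows}\label{sec:SVD}

Let $\bOpos=\{X(I,L)\mid L\in\bLone\}$. By (LU), this is the open subset of $\bO$ where
all leading principal minors are positive. Set
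\[ B=P_\pi^\top\,\Sigma E\,P_\rho\,,\qquad
\cU_{\pi,\rho,E}=\{Q^\top B\,Q'\mid Q,Q'\in\bOpos\}\,. \]

\begin{proof}[Proof of Theorem \ref{mainSVD}]
These sets are open by (Orbits). By (Pivoting) and Proposition \ref{normal}(b), any
$W,W'\in\bO$ can be written as $W=FP_\pi Q$ and $W'=F'P_\rho Q'$, with sign matrices
$F,F'$ and $Q,Q'\in\bOpos$. Then $W^\top\Sigma W'\in\cU_{\pi,\rho,FF'}$, so the sets
cover $\cO_\Sigma^{\svd}$.

Let $M=Q^\top BQ'$ with $Q=X(I,L)$ and $Q'=X(I,L')$. Then
\[ MM^\top=Q^\top(\Sigma^2)^\pi\,Q\,,\qquad M^\top M=Q'^\top(\Sigma^2)^\rho\,Q'\,. \]
In the charts of $\cO_{\Sigma^2}^{\bO}$, this says that $\phi^\pi(MM^\top)=(I,L)$ and
$\phi^\rho(M^\top M)=(I,L')$. Hence the smooth surjection $(L,L')\mapsto M$ from
$\bLone\times\bLone$ to $\cU_{\pi,\rho,E}$ has a smooth inverse, which is our chart.

Now let $\dot L=[p((\Sigma^2)^\pi),L]$ and $\dot L'=[p((\Sigma^2)^\rho),L']$, a
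diagonal linear system. Proposition \ref{motion} gives
$\dot Q=Q\,\Pi_\fko\,p(MM^\top)$ and $\dot Q'=Q'\,\Pi_\fko\,p(M^\top M)$. So
$M=Q^\top BQ'$ solves Equation \eqref{SVD} and stays in $\cU_{\pi,\rho,E}$ for all time.
\end{proof}

\section{Multiple eigenvalues}\label{sec:multiple}

Let $D$ be any real diagonal matrix and let
$\Lambda=\diag(\lambda_1,\dots,\lambda_n)\in\cO$. Denote its centralizers in $\bGL$ and
$\bO$ by $\bGL_\Lambda$ and $\bO_\Lambda$. There is now more freedom in the choice of
eigenvectors, and we remove it by taking $K$ and $L$ in the affine spaces
\begin{align*}
\cK_\Lambda&=\{K\in\cM\mid K_{ij}=\delta_{ij}\ \hbox{ if }\ \lambda_i\geq\lambda_j\}\,,\\
\cL_\Lambda&=\{L\in\bLone\mid L_{ij}=\delta_{ij}\ \hbox{ if }\ \lambda_i=\lambda_j\}\,.
\end{align*}
The space $\cL_\Lambda$, the next factorization and its construction column by column
are due to Mart\'inez Torres and Tomei \cite{MT3}. We include a short proof, in which
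pivoting replaces their Lyapunov function.

\begin{prop}[Constrained factorization]\label{constrained}
The set $\Gamma=\bO_\Lambda\,\cL_\Lambda\,\bUp$ is open and dense in $\bGL$, and on it
the three factors are unique and smooth. Moreover, every $W\in\bGL$ equals $RLU$ for
some $R\in\bO$ with $\Lambda'=R^\top\Lambda R$ diagonal, $L\in\cL_{\Lambda'}$ and
$U\in\bUp$.
\end{prop}

\begin{proof}
Let $w_j$ be the columns of $W$, and let $\pr_j$ be the orthogonal projection on
$\ker(\Lambda-\lambda_jI)$. Suppose that $W=RLU\in\Gamma$. The columns $r_j$ of $R$ and
$c_j$ of $RL=WU^{-1}$ satisfy $r_i\cdot c_j=L_{ij}$, and so
\begin{equation}\label{columns}
\begin{gathered}
c_j\in\RR_{>0}\,w_j+\spn(c_1,\dots,c_{j-1})\,,\qquad c_j\perp r_1,\dots,r_{j-1}\,,\\
r_j=\pr_jc_j\,,\qquad |r_j|=1\,.
\end{gathered}
\end{equation}
Conversely, \eqref{columns} implies that $r_i\cdot r_j=r_i\cdot c_j$ whenever
$\lambda_i=\lambda_j$. Hence the $r_j$ are orthonormal eigenvectors of $\Lambda$, the
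matrix $(r_i\cdot c_j)$ lies in $\cL_\Lambda$, and we have a factorization of $W$.

Solve \eqref{columns} for $j=1,2,\dots$ in turn. As $(r_i\cdot c_k)_{i,k<j}$ is unit
triangular, exactly one vector $v_j\in w_j+\spn(c_1,\dots,c_{j-1})$ is orthogonal to
$r_1,\dots,r_{j-1}$. Step $j$ is solvable if and only if $\pr_jv_j\neq0$, and then
$c_j=v_j/|\pr_jv_j|$. This proves uniqueness, smoothness and openness.

If step $j$ fails, add to $w_j$ a small nonzero vector of $\ker(\Lambda-\lambda_jI)$
orthogonal to $r_1,\dots,r_{j-1}$; one exists by counting dimensions. The same vector
is added to $v_j$, so step $j$ now succeeds, and the earlier steps are unchanged. This
proves density.

Finally, $v_j\neq0$ because $W$ is invertible. For the last claim, at each step let
$\pr_j$ instead project on any eigenspace of $\Lambda$ in which $v_j$ has a nonzero
component. No step fails, the $r_j$ are again orthonormal eigenvectors, and $\Lambda'$
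lists their eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiple}]
If the indices are sorted into blocks by decreasing eigenvalue, $\bGL_\Lambda$ is the
block diagonal group and $\cK_\Lambda$ is the block lower triangular group with identity
diagonal blocks. Conjugation by the first group preserves the second. An orthogonal
block triangular matrix is block diagonal, so
\begin{equation}\label{blocks}
\cK_\Lambda\cap\bO=\{I\}\,,\qquad \bGL_\Lambda\cap\cK_\Lambda\bO=\bO_\Lambda\,.
\end{equation}
Call $X$ {\it $\Lambda$-normalized} if $X=KQ=LU$ with $K\in\cK_\Lambda$,
$L\in\cL_\Lambda$, $Q\in\bO$ and $U\in\bUp$. By \eqref{blocks} and (LU), $X$ determines
its factors, and it is orthogonal exactly when $K=I$. The proofs of Propositions
\ref{normal}(a) and \ref{motion} work for any invertible $K$, so both carry over. Let
$\cU_\Lambda$ consist of the matrices $f(X)=X^{-1}\Lambda X$ with $X\in\bG$
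$\Lambda$-normalized.

We need a substitute for Proposition \ref{normal}(b). First let
$W_1=K_1Q_1\in\cK_\Lambda\bO\cap\bG$ and $T\in\bGL_\Lambda$. By \eqref{blocks},
$TW_1=(TK_1T^{-1})\,TQ_1$ lies in $\cK_\Lambda\bO$ if and only if $T\in\bO_\Lambda$.
Therefore
\begin{equation}\label{criterion}
f(W_1)\in\cU_\Lambda\quad\Longleftrightarrow\quad W_1\in\Gamma\,.
\end{equation}
In that case $W_1=RLU$, and the only $\Lambda$-normalized preimage of $f(W_1)$ is
$R^\top W_1$, with factors $K=R^\top K_1R$ and $L$. Next take any $W\in\bG$. Apply (LQ)
in the sorted order of the indices, and divide on the left by the block diagonal part
of the triangular factor. This gives $W_1=K_1Q_1$ as above with $f(W_1)=f(W)$, where
$K_1$ and $Q_1$ are smooth in $W$ (and $W_1=W$ if $W\in\bO$). So $f^{-1}(\cU_\Lambda)$ is
open and $(K,L)$ is smooth on it. As in Proposition \ref{charts}, $\cU_\Lambda$ is open
and $(K,L)$ is a diffeomorphism from $\cU_\Lambda$ onto $\cK_\Lambda\times\cL_\Lambda$,
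or onto $\{I\}\times\cL_\Lambda$ if $\bG=\bO$.

For each $K\in\cK_\Lambda$, the continuous surjection $\bGL\to K\bO$, $KQU\mapsto KQ$,
takes $\Gamma$ into itself. Thus $\Gamma\cap K\bO$ is dense in $K\bO$, and
$\cU_\Lambda$ is dense in $\cO$ by \eqref{criterion}.

To see that the domains cover $\cO$, write $W_1=RLU$ as in the last claim of
Proposition \ref{constrained}. A matrix $K$ is in $\cK_\Lambda$ exactly when $K-I$ maps
each eigenspace of $\Lambda$ into the sum of those with smaller eigenvalue, so
$R^\top\cK_\Lambda R=\cK_{\Lambda'}$. Hence $X=R^\top W_1$ is $\Lambda'$-normalized,
and $W_1^{-1}\Lambda W_1=X^{-1}\Lambda'X\in\cU_{\Lambda'}$.

Conjugation by invertible diagonal matrices preserves $\cL_\Lambda$. The proof of
Theorem \ref{main} in Subsection \ref{sub:flows} now applies unchanged, with $y$ and $z$
the free entries of $K$ and $L$.
\end{proof}

\section{Appendix: the standard facts used}

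The following factorizations are Gram--Schmidt orthogonalization and Gaussian
elimination (see \cite{HJ}). In the first three, the factors are unique and depend
smoothly on $W$.

\medskip
\noindent (QR) Every $W\in\bGL$ equals $QU$ with $Q\in\bO$ and $U\in\bUp$.

\smallskip
\noindent (LQ) By transposition, every $W\in\bGL$ equals $KQ$ with $K\in\bLp$ and
$Q\in\bO$.

\smallskip
\noindent (LU) A matrix $W$ equals $LU$ with $L\in\bLone$ and $U\in\bU$ if and only if
$W\in\Omega$. Its $k$-th leading principal minor is then $u_{11}\cdots u_{kk}$.

\smallskip
\noindent (Pivoting) For every $W\in\bGL$ there is $\pi\in S_n$ with
$P_\pi^\top W\in\Omega$.

\medskip
We apply the next fact (see \cite[Chapters 4 and 7]{Lee}) to the actions of $\bG$ on
$\cO_D^{\bG}$ and of $\bO\times\bO$ on $\cO_\Sigma^{\svd}$.

\medskip
\noindent (Orbits) If a Lie group acts smoothly and transitively on a manifold, each
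orbit map $f$ is a surjective submersion. Consequently, for an open subset $A$ of the
group, $f(A)$ is open, and a map $\phi$ on $f(A)$ is smooth whenever $\phi\circ f$ is
smooth on $A$.

\end{document}
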